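# Consistent path systems in planar graphs are nearly metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every consistent path system in an $n$-vertex planar graph, there are positive edge lengths under which each prescribed path is shortest up to a factor $O(\log n\,\log^* n)$. The best previous bound was $2\sqrt n$. Our bound is nearly optimal, as some planar systems require a factor $\Omega(\log n/\log\log n)$. Planarity is essential: on the torus the worst case is $\Theta(\sqrt n)$. This last result also closes the polylogarithmic gap left by Cizma and Linial for general graphs.

## 1. Introduction

Graphs are finite and simple. A family $\mathcal P$ of paths in a graph $G$ is *consistent* if, whenever two members both contain vertices $u$ and $v$, their $u$–$v$ subpaths coincide. It is *full* if it contains exactly one path between any two vertices. Unique shortest paths are always consistent. The basic question of the subject is to what extent the converse holds.

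**Exact realization.** Cizma and Linial [4] call a graph *metrizable* if each of its full consistent systems consists of shortest paths for some positive edge lengths. They proved that outerplanar graphs are metrizable. Chudnovsky, Cizma and Linial showed that large 2-connected metrizable graphs are within one vertex of being outerplanar [2], and that the strict version of the property is minor-closed [3]. See [9, 10] for recent work on the exact classification, and Bodwin [1] for systems that are not full. Exact realization can thus be guaranteed only in a very restricted class of graphs.

**Approximate realization.** Following [5], call $\mathcal P$ *$\alpha$-metric* if there is $w:E(G)\to\mathbb R_{>0}$ such that

$$w(P)\le \alpha\, w(Q)$$

for every $P\in\mathcal P$ and every path $Q$ with the same ends. Let $\Delta(\mathcal P)$ be the infimum of such $\alpha\ge1$.

Cizma and Linial [5] proved that $\Delta(\mathcal P)\le2\sqrt n$ for every full consistent system on $n$ vertices. They also constructed systems with $\Delta(\mathcal P)\ge\sqrt n/\operatorname{polylog}n$. To my knowledge, $2\sqrt n$ was the best upper bound for planar graphs too, and no unbounded planar lower bound was known.

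**New results.** Write $\log^*$ for the iterated logarithm.

**Theorem 1.** *Every consistent family $\mathcal P$, full or not, in an $n$-vertex planar graph satisfies $\Delta(\mathcal P)=O(\log n\,\log^*n)$.*

**Theorem 2.** *There are full consistent systems in $n$-vertex planar graphs with $\Delta(\mathcal P)=\Omega(\log n/\log\log n)$.*

**Theorem 3.** *For every $k\ge2$, some 4-regular toroidal graph with $k^2+3k+1$ vertices has a full consistent system with $\Delta(\mathcal P)\ge k/3$.*

The lower bounds extend to all large $n$ by adding pendant vertices. Hence the worst-case value of $\Delta$ for full systems is $(\log n)^{1+o(1)}$ in planar graphs. It is $\Theta(\sqrt n)$ both in toroidal graphs and in general graphs.

**Tools.** We use linear programming certificates as in [1, 4], and the random sampling method of Clarkson and Shor [6]. Our use of Davenport–Schinzel sequences follows the standard analysis of a single face in an arrangement of curves [7]. Averaging over a translation-invariant path system comes from [5]. We need the following theorem of Szemerédi [8].

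> **(DS)** A sequence on $s\ge2$ symbols with no two consecutive terms equal, and with no subsequence $a,b,a,b,a,b$ where $a\ne b$, has length $O(s\log^*s)$.

## 2. Proof of Theorem 1

Fix $\eta=10^{-5}$ and $0<\varepsilon\le\eta/8$. Suppose that $\mathcal P$ is not $(1/\varepsilon)$-metric. We show that $1/\varepsilon=O(\log n\log^*n)$.

Duality gives weighted prescribed paths that can be rerouted so that the load on every edge drops by a factor $1/\varepsilon$. Two extremal choices then select a region and a collection of "old" paths of total weight $N$. We construct test lengths on the region under which the prescribed paths have weighted total length $O(N\log n\log^*n)$, while the rerouted paths have weighted total length $\Omega(N)$.

### 2.1 The certificate

Consider all pairs $(P,Q)$ where $P\in\mathcal P$ and $Q\neq P$ is a path with the same ends. No $w\ge0$ satisfies $w(Q)>\varepsilon w(P)$ for all these pairs, since such a $w$ could be perturbed to be positive. By the minimax theorem, some convex combination of the vectors $\varepsilon\mathbf 1_P-\mathbf 1_Q\in\mathbb R^{E}$ is nonnegative. By Carathéodory's theorem, $|E|+1\le3n$ pairs suffice.

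We therefore have at most $3n$ pairs $(P_i,Q_i)$, with weights $\mu_i>0$, whose loads

$$p(e)=\sum_{i:\,e\in P_i}\mu_i,\qquad q(e)=\sum_{i:\,e\in Q_i}\mu_i$$

satisfy

$$q(e)\le\varepsilon\, p(e)\quad\text{for every edge }e. \tag{1}$$

Delete the edges with $p(e)=0$, and restrict to a component containing an edge. Call the resulting graph $G$, and fix a plane drawing of it.

A *route* is a subpath of some $P_i$, possibly a single vertex. Consistency gives three facts that we use throughout.

* Two routes are disjoint or intersect in a common subpath.
* Routes are induced paths, because every edge is a route.
* No route contains all vertices of any $Q_j$, since that would force $Q_j=P_j$.

Put $C_i=P_i\cup Q_i$. This graph is connected and contains a cycle. We write $\delta B$ for the set of edges with exactly one end in $B$. An edge set is *dual-connected* if its dual edges form a connected subgraph of the dual graph $G^*$.

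### 2.2 Two extremal choices

A *pocket* is a pair $(\Omega,S)$, where $S$ is a route and $\Omega\subseteq V(G)\setminus V(S)$, such that every vertex strictly inside a cycle of $G[\Omega\cup S]$ belongs to $\Omega$. For a pocket, let $T$ be the total $p$-load of the edges between $\Omega$ and $S$, and let $X=p(\delta\Omega)-T$. The pocket is *heavy* if $T>8X$.

A heavy pocket exists: take $S$ to be a vertex on the outer face and $\Omega$ to be all other vertices. **Fix a heavy pocket $(\Omega,S)$ with $|\Omega|$ minimum.**

Let $\Gamma_0=E(G)\setminus E(G[\Omega])$. Every vertex outside $\Omega$ lies in the unbounded face of $G[\Omega]$, and hence so does the interior of every edge of $\Gamma_0$. Thus $\Gamma_0$ is dual-connected.

A *frame* is a dual-connected edge set $\Gamma\supseteq\Gamma_0$. Let $\Gamma^\circ$ consist of its edges with at least one end in $\Omega$, and put

$$\ell(\Gamma)=p(\Gamma^\circ),\qquad N(\Gamma)=\sum_{i:\ C_i\text{ uses an edge of }\Gamma^\circ}\mu_i .$$

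**Fix a frame $\Gamma$ maximizing $N(\Gamma)-\eta\,\ell(\Gamma)$**, and write $N$ and $\ell$ for its two values. Call $i$ *old* if it is counted in $N$, and *new* otherwise.

Each $P_i$ uses at most two edges of $\delta S$. So $N(\Gamma_0)\ge T/2$, while $\ell(\Gamma_0)=T+X\le9T/8$. It follows that $N-\eta\ell\ge T/3>0$, and hence

$$\ell\le N/\eta,\qquad X\le 3N/8. \tag{2}$$

Let $H$ be the graph $G[\Omega]$ with the edges of $\Gamma$ deleted. Let $J$ be the set of old indices $j$ such that $Q_j$ avoids $\Gamma^\circ$ and $P_j$ avoids the edges counted in $X$. By (1) and (2),

$$\mu(J)\ge N-\varepsilon\ell-X\ge N/2. \tag{3}$$

For $j\in J$, we claim that

$$Q_j\subseteq H,\qquad P_j\subseteq G[\Omega\cup S],\qquad P_j\text{ uses an edge of }\Gamma^\circ. \tag{4}$$

The last assertion is immediate. The path $P_j$ can enter or leave $\Omega$ only through $S$, and $P_j\cap S$ is connected. Since $P_j$ meets $\Omega$, it cannot have both ends outside $\Omega$. As $Q_j$ avoids $\Gamma^\circ\supseteq\delta\Omega$, we get $Q_j\subseteq H$. Both ends of $P_j$ are thus in $\Omega$, so a vertex of $P_j$ outside $\Omega\cup S$ would separate two visits to $S$. This proves (4).

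### 2.3 Strands, depth and chains

The *strands* of $P_i$ are the components of $P_i\cap H$, including isolated vertices. Each strand $a$ inherits the weight $\mu_a=\mu_i$ and the status old or new. Strands with different indices are regarded as distinct. There are at most $3n^2$ strands.

Every strand of $P_i$ except the last is followed by an edge of $\Gamma^\circ$. Hence a new index has at most one strand, and the old strands have total weight at most

$$M:=N+\ell=O(N).$$

For $B\subseteq H$, let $m(B)$ be the total weight of strands meeting $B$. Let $m_{\rm new}(B)$ be the total weight of new strands meeting $B$.

Give the dual of each edge $e$ length $p(e)$. For $v\in\Omega$, let $d(v)$ be the dual distance from the set of faces incident with $\Gamma$ to the set of faces incident with $v$. The *depth* of $v$ is

$$h(v)=d(v)+m(v)>0 .$$

For a path $R$ in $H$, possibly a single vertex, define

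$$\kappa(R)=\sum_{\text{strands }a}\mu_a\cdot\#\{\text{components of }a\cap R\}.$$

If $R$ is a route, then $\kappa(R)=m(R)$. A *chain* is a nonempty list of paths in $H$ with connected union. Its *cost* is the sum of their $\kappa$-values.

**Lemma 4.** *Suppose a chain has union $B$ and cost $c$. Then $p(\delta B)\le2c$, and for all $u,v\in B$,*

$$h(u)\le d(v)+3c, \tag{5}$$

$$m_{\rm new}(B)\le\eta\,(d(v)+2c). \tag{6}$$

*Proof.* For a path $R$ of the chain, let $\partial R$ be the set of edges that are not in $R$ but have an end on $R$. Each edge of $P_i$ in $\partial R$ immediately precedes or follows a component of $P_i\cap R$. Therefore $p(\partial R)\le2\kappa(R)$.

Walking around $R$ gives a closed dual walk with edge set $\partial R$. This walk visits every face incident with a vertex of $R$. So $\Lambda=\bigcup_R\partial R$ is dual-connected, contains $\delta B$, and has load at most $2c$. In particular, $d(u)\le d(v)+2c$. Since $m(u)\le c$, this proves (5).

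Now add to $\Gamma$ both $\Lambda$ and a dual path realizing $d(v)$. The result is a frame, and $\ell$ increases by at most $d(v)+2c$. If $P_i$ meets a path $R$ of the chain, then $C_i$ uses an edge of $\partial R$, because $C_i$ is connected and not contained in $R$. Thus $N$ increases by at least $m_{\rm new}(B)$. The choice of $\Gamma$ gives (6). ∎

The next lemma uses the minimality of the pocket.

**Lemma 5.** *Let $j\in J$, and let $s,t$ be the ends of $P_j$. Every chain containing $s$ and $t$ has cost at least $h(s)/19$.*

*Proof.* Let the chain have union $B$ and cost $c$. By (5), it suffices to find $v\in B$ with $d(v)\le16c$. Choose an edge $e\in\Gamma$ of $P_j$. If an end of $e$ lies in $B$, that end has $d=0$ and we are done.

Otherwise, let $P'$ be the subpath of $P_j$ that contains $e$, has both ends in $B$, and has no other vertex in $B$. Its interior $S'$ is a route containing $e$. Close $P'$ to a cycle $Z$ using a path in $B$. By (4), $Z\subseteq G[\Omega\cup S]$, so all vertices strictly inside $Z$ belong to $\Omega$. Let $\Omega'$ consist of those that are not in $B$. Then $|\Omega'|<|\Omega|$, since $s\notin\Omega'$.

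We check that $(\Omega',S')$ is a pocket. As $S'$ is induced, any cycle $Z'$ of $G[\Omega'\cup S']$ lies in the closed disc bounded by $Z$. The vertices strictly inside $Z'$ therefore belong to $\Omega'\cup B$. But $B$ is connected, avoids $Z'$, and has a vertex on $Z$. So no vertex of $B$ is inside $Z'$.

By minimality, this pocket is not heavy. Every edge leaving $\Omega'$ goes to $S'$ or to $B$, so

$$p(E(\Omega',S'))\le8\,p(E(\Omega',B)).$$

Every edge leaving $S'$ on the inner side of $Z$ ends in $\Omega'$ or in $B$. These edges have total load at most

$$8\,p(E(\Omega',B))+p(E(S',B))\le8\,p(\delta B)\le16c .$$

Walk along the inner side of $P'$ from $e$ to an end $v\in B$. This crosses only the edges just counted, each at most once. Hence $d(v)\le16c$. ∎

### 2.4 Intersections between old strands

For strands $a,b$, possibly equal, put

$$\omega(a,b)=\max_{v\in a\cap b}\frac1{h(v)},$$

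with $\omega(a,b)=0$ if they are disjoint. Define

$$\deg a=\sum_b\mu_b\,\omega(a,b).$$

A subscript on $\deg$ restricts this sum to the indicated class of strands.

**Lemma 6.** $\displaystyle\sum_{a\text{ old}}\mu_a\deg_{\rm old}a=O(M\log n\log^*n)$.

*Proof.* For $W>0$, let $I_W$ be the sum of $\mu_a\mu_b$ over ordered pairs of old strands that share a vertex of depth at most $W$. We first prove

$$I_W=O(WM\log^*n). \tag{7}$$

Take a rooted spanning tree of the dual of $\Gamma$. Extend it by a shortest-path forest from its vertex set to the rest of $G^*$. Attach each $v\in\Omega$ as a leaf to a nearest incident face, by an arc inside that face. This gives a tree drawn in the plane without crossings. Order $\Omega$ by a walk around this tree.

Let $\gamma_v$ be the curve in the tree from the root to $v$. Strands avoid the edges of $\Gamma$, so the strands meeting $\gamma_v$ have total weight at most $d(v)+m(v)=h(v)$.

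Given a set $\mathcal R$ of strands, label $v$ by the first member of $\mathcal R$ met by $\gamma_v$. Break ties by a fixed order on the strands, and omit $v$ if no member is met.

*The sequence of labels has no alternation of length six.* Suppose that $a$ and $b$ alternate in this way, where $a$ wins ties against $b$. Stop the six curves at their first contacts with $\bigcup\mathcal R$. Three end on $a$, and three end in the point set $b\setminus a$. Since $a\cap b$ is connected or empty, $b\setminus a$ has at most two components. Two of the curves therefore end in the same component $b'$.

We obtain four curves that end alternately, in cyclic order, on the disjoint arcs $a$ and $b'$. Their endpoints are distinct, because vertices sharing a stopping point are consecutive and have the same label. The four curves form a plane tree that meets $a\cup b'$ only at these four leaves. By the Jordan curve theorem, disjoint arcs outside a plane tree cannot join alternating leaves. This proves the assertion.

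Now take independent random sets $\mathcal R,\mathcal R'$ of old strands. Each contains each old strand $a$ independently with probability $\min(1,\mu_a/(2W))$. To every vertex labelled by both sets, assign its pair of labels. The pair changes only when one of its coordinates changes. By (DS), the number of distinct pairs is

$$O\big((|\mathcal R|+|\mathcal R'|)\log^*n\big).$$

Its expectation is therefore $O((M/W)\log^*n)$.

Suppose old strands $a,b$ share a vertex $v$ with $h(v)\le W$. With probability at least $\mu_a/(4W)$, the strand $a$ is the only member of $\mathcal R$ meeting $\gamma_v$. The analogous statement holds independently for $b$ and $\mathcal R'$. So the pair $(a,b)$ appears with probability at least $\mu_a\mu_b/(16W^2)$. Summing proves (7).

Finally, split the intersecting pairs according to $h_{ab}=1/\omega(a,b)$.

* Pairs with $h_{ab}>M$ contribute at most $M^2/M=M$.
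* We always have $\mu_a,\mu_b\le h_{ab}$, so each pair contributes at most $h_{ab}$. Pairs with $h_{ab}\le M/n^4$ therefore contribute at most $9M$ in total.
* The other pairs fall into $O(\log n)$ dyadic ranges. By (7), each range contributes $O(M\log^*n)$. ∎

### 2.5 Controlling the new strands

Say that a strand *cuts* an edge of $H$ if it contains exactly one end of that edge. A strand cuts at most two edges of any strand.

**Lemma 7.** *Every strand $a$ satisfies*

$$\deg_{\rm new}a\le18\eta\,(1+42\deg a). \tag{8}$$

*If $\deg a<1/42$, then the depths of any two vertices of $a$ differ by a factor of at most $21$.*

*Proof.* For an edge $e$ of $H$, let $x(e)$ be the total weight of strands cutting it. Extend $x$ additively to paths. If $R$ is a subpath of $a$ and $v\in R$, then $\kappa(R)=m(R)\le m(v)+x(R)$. By (5),

$$h(u)\le3h(v)+3x(R)\qquad(u,v\in R). \tag{9}$$

Partition the vertices of $a$ greedily into consecutive subpaths, called blocks. A block $R$ starting at $v$ is extended as far as possible subject to $x(R)\le h(v)/6$. Applying (9) in both directions gives

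$$h(v)/6\le h(u)\le 7h(v)/2\qquad(u\in R). \tag{10}$$

By (6), $m_{\rm new}(R)\le3\eta h(v)$. Thus the new strands $b$ for which $\omega(a,b)$ is attained in $R$ contribute at most $18\eta$ to $\deg_{\rm new}a$.

If $R$ is not the last block, extend it by the next edge to get $R^+$. Then $x(R^+)>h(v)/6$, so (9) gives $h\le21x(R^+)$ throughout $R^+$. Consequently,

$$\sum_{e\in R^+}\ \sum_{b\text{ cuts }e}\mu_b\,\omega(a,b)\ge\frac1{21}.$$

The paths $R^+$ are edge-disjoint, and each $b$ cuts at most two edges of $a$. Hence there are at most $1+42\deg a$ blocks, which proves (8). If $\deg a<1/42$, there is just one block, and (10) gives the second assertion. ∎

Inequality (8) implies $\deg a\le2\deg_{\rm old}a+1$. So Lemma 6 gives

$$D:=\sum_{a\text{ old}}\mu_a\deg a=O(N\log n\log^*n). \tag{11}$$

Let $\mathcal K$ initially be the set of all new strands. While some $a\in\mathcal K$ satisfies $\deg_{\mathcal K}a<\frac13\deg a$, remove it from $\mathcal K$. Call the strands that remain *core* strands. Call all other strands, including the old ones, *tame*. Write $m_{\rm core}(B)$ for the total weight of core strands meeting $B$.

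**Lemma 8.** *We have*

$$\sum_{a\text{ tame}}\mu_a\deg a\le4D, \tag{12}$$

*and every core strand $a$ satisfies*

$$m(a)\le63\,m_{\rm core}(a). \tag{13}$$

*Proof.* During the removals, consider the nonnegative quantity

$$\sum_{a\in\mathcal K,\ b\notin\mathcal K}\mu_a\mu_b\,\omega(a,b).$$

Initially it is at most $D$. Removing $a$ decreases it by at least $\mu_a(\deg a-2\deg_{\mathcal K}a)\ge\frac13\mu_a\deg a$. The removed strands therefore contribute at most $3D$ to (12), and the old strands contribute $D$.

For a core strand $a$, we have $\frac13\deg a\le\deg_{\mathcal K}a\le\deg_{\rm new}a$. By (8) and the choice of $\eta$, this forces $\deg a<1/42$. By Lemma 7, the nonzero values of $\omega(a,\cdot)$ are within a factor $21$ of each other. Thus $\deg a\le3\deg_{\mathcal K}a$ implies (13). ∎

### 2.6 The test lengths

For an edge $e=uv$ of $H$, let $\tau(e)$ be the total weight of tame strands cutting $e$. Define

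$$w(e)=\frac{\tau(e)}{\max(h(u),h(v))}.$$

A tame strand $a$ contributes at most $2\mu_a\omega(a,b)$ to the length of a strand $b$. By (12),

$$\sum_{e\in E(H)}p(e)w(e)=\sum_b\mu_b\,w(b)\le2\sum_{a\text{ tame}}\mu_a\deg a\le8D. \tag{14}$$

**Lemma 9.** *For every $j\in J$, we have $w(Q_j)\ge1/120$.*

*Proof.* Write $Q_j=v_0v_1\dots v_r$, and put $y=\tau(Q_j)$ and $h_0=h(v_0)$. We claim that for every $t$ there is a chain containing $v_0$ and $v_t$ whose cost satisfies

$$c\le4y+1134\,\eta h_0. \tag{15}$$

Call the components of the union of the core strands *clusters*. Walk along $v_0\dots v_t$. On reaching a vertex $u$ of a cluster, possibly $v_0$ itself, jump to the last vertex $u'$ of $v_0\dots v_t$ in that cluster, and then continue walking. Each cluster is used at most once.

Realize each jump by a shortest nonempty sequence of core strands such that the first contains $u$, the last contains $u'$, and consecutive strands intersect. Our chain consists of these strands and the walked segments. Let $B$ be its union, $c$ its cost, and $c'$ the total cost of the strands used in jumps.

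Since the sequences are shortest, any core strand meets at most three members of the sequence in its own cluster. It meets no member of any other sequence. By (13) and (6),

$$c'\le189\,m_{\rm new}(B)\le189\,\eta\,(h_0+2c). \tag{16}$$

Consider a walked segment $R$ from $z$ to $z'$. No core strand meets its interior. Since strands are induced, a component of $a\cap R$ either contains $z$ or begins just after an edge cut by $a$. Hence

$$\kappa(R)\le m(z)+\tau(R)+m_{\rm core}(z').$$

If an end of $R$ lies in a cluster, its term is at most the cost of the adjacent jump. Each jump is charged in this way at most twice.

The only other possible endpoint term is $m(v_0)$, when $v_0$ lies in no cluster. In that case all strands through $v_0$ are tame. Each of them cuts an edge of $Q_j$, because no route contains all vertices of $Q_j$. So $m(v_0)\le y$.

Altogether, $c\le2y+3c'$. Combining this with (16) proves (15).

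Apply Lemma 5 to the chain for $t=r$. It gives

$$h_0\le76y+21546\,\eta h_0,$$

so $h_0\le100y$. By (15), the chain for each $t$ then has cost at most $6y$. By (5), $h(v_t)\le118y$ for all $t$. Therefore $w(Q_j)\ge y/\max_t h(v_t)\ge1/120$. ∎

Combining (3), Lemma 9, (1), (14) and (11), we obtain

$$\frac N{240}\le\sum_{j\in J}\mu_j\,w(Q_j)\le\sum_{e\in E(H)}q(e)w(e)\le8\varepsilon D=O(\varepsilon N\log n\log^*n).$$

Since $N>0$, this gives $1/\varepsilon=O(\log n\log^*n)$ and proves Theorem 1. ∎

## 3. Proof of Theorem 2

**The graph.** Let $L=2^r$ with $r\ge2$. The vertices are a hub $o$ and the integer intervals $[a,b]$ with $0\le b-a\le L$, taken modulo translation by $4L$. There are three kinds of edges:

* *grid edges* from $[a,b]$ to $[a-1,b]$ and to $[a,b+1]$, whenever $b-a<L$;
* *rim edges* from $[a,a+L]$ to $[a+1,a+L+1]$;
* *spokes* from $o$ to each $[a,a]$.

Place $o$ at the origin, and place $[a,b]$ at radius $1+b-a$ and angle $\pi(a+b)/(4L)$. The grid edges form a diagonal grid on an annulus, with the spokes inside and the rim outside. The graph is therefore planar. It has $n=4L(L+1)+1$ vertices.

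**The paths.** The path from $[a,b]$ to $o$ lowers the right endpoint to $a$ and then takes the spoke.

For two distinct vertices other than $o$, choose representatives $[a,b]$ and $[a',b']$ whose midpoints differ by at most $2L$. Break a tie arbitrarily, once for each unordered pair.

1. If one interval contains the other, go from the larger to the smaller, moving first the right endpoint and then the left.

Otherwise, name the intervals so that $a<a'$ and $b<b'$.

2. If $b'-a\ge L$, use $[a,b]\to[a,a+L]\to[b'-L,b']\to[a',b']$. The middle leg follows the rim, and each other leg moves one endpoint.
3. If $b'-a<L$ and $a'\le b$, use $[a,b]\to[a',b]\to[a',b']$, moving one endpoint in each leg.
4. If $b'-a<L$ and $b<a'$, concatenate the two paths to $o$.

This system is closed under subpaths. A subpath of a type 1 path has type 1, as does any subpath that moves only one endpoint. A subpath ending at $o$ is the prescribed path to $o$. Every other nontrivial subpath of a path of type 2, 3 or 4 has that same type.

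The choice of representatives causes no conflict. In type 2, the midpoint increases strictly along the path, so the ends of a proper subpath have midpoints less than $2L$ apart. In the other types, all intervals on the path lie within one interval of length at most $L$. Thus the system is full and consistent.

**The bound.** Suppose that $w>0$ makes this system $\alpha$-metric. Let $z$ be the total length of the spokes. Let $F(k)$ be the total length of the grid edges whose two ends are intervals of length at most $k$. We sum each of the following comparisons over all $4L$ translates.

For $2\le2k<L$, compare the prescribed path $[0,k]\to[k,k]\to[k,2k]$ with the alternative through $[0,2k]$. This gives

$$F(k)\le\alpha\,(F(2k)-F(k)).$$

Compare the prescribed path $[0,0]\to[0,L]\to[L,L]$ with the alternative through $o$. This gives

$$F(L)\le2\alpha z.$$

Compare the prescribed path $[0,0]\to o\to[1,1]$ with the alternative through $[0,1]$. This gives

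$$2z\le\alpha F(1).$$

Together these yield

$$(1+1/\alpha)^{r-1}F(1)\le F(L)\le\alpha^2F(1).$$

Since $\ln(1+1/\alpha)\ge1/(2\alpha)$, we get $r-1\le4\alpha\ln\alpha$. As $r=\Theta(\log n)$, it follows that $\alpha=\Omega(\log n/\log\log n)$. ∎

## 4. Proof of Theorem 3

Let $n=(k+1)(k+2)-1=k^2+3k+1$. Let $G$ be the Cayley graph of $\mathbb Z_n$ with generators $\pm1$ and $\pm(k+1)$. It is 4-regular. It is toroidal, being the quotient of the square grid by the lattice

$$\{(x,y)\in\mathbb Z^2:x+(k+1)y\equiv0\pmod n\}.$$

Each integer $s\in[0,n]$ has a unique expression $s=x+(k+1)y$ with digits $0\le x\le k$ and $0\le y\le k+1$. The digits of $n-s$ are $k-x$ and $k+1-y$. The two digit sums add up to $2k+1$, so exactly one of them is at most $k$.

Hence every pair of distinct vertices has a unique orientation $(u,v)$, and unique $x,y\ge0$ with $x+y\le k$, such that

$$v-u\equiv x+(k+1)y \pmod n.$$

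Prescribe the path from $u$ that takes $x$ steps of size $1$, followed by $y$ steps of size $k+1$. It is simple because $x+(k+1)y<n$. Every subpath has the same form, so the system is full and consistent.

Suppose that $w>0$ makes this system $\alpha$-metric. Let $A$ and $B$ be the total lengths of the edges of steps $1$ and $k+1$, respectively. The identities

$$k\cdot1=(k+1)-1,\qquad k(k+1)\equiv1-2(k+1)\pmod n$$

give a two-edge and a three-edge alternative to the two straight prescribed paths with $k$ edges. Summing over all translates gives

$$kA\le\alpha(A+B),\qquad kB\le\alpha(A+2B).$$

Thus $k(A+B)\le3\alpha(A+B)$, and $\alpha\ge k/3$. ∎
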